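# An exact separation theorem for piecewise continuous reductions between uniformization problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kihara separated classes of piecewise continuous reductions between compact uniformization problems. For Weihrauch reductions, his topological theorem assumes the axiom of determinacy and covers only Turing-degree-invariant forward maps. We remove both restrictions and weaken his hypothesis on the target problem to the necessary one. We deduce this from a necessary and sufficient condition for such separations. The same condition separates all levels of a hierarchy of length $\omega_1$ that exhausts the $G_\delta$-piecewise continuous maps on Cantor space.

## 1. Introduction

We work in ZF + DC. Write $\mathcal C=2^\omega$ and $\mathcal N=\omega^\omega$, and let $[\sigma]$ be the set of infinite extensions of a string $\sigma$. A function is *$\sigma$-continuous* (*finitely continuous*) if its domain is a union of countably (finitely) many sets on each of which it is continuous. These sets need not be definable.

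A *problem* is a relation $F$. Put $F(x)=\{y:(x,y)\in F\}$ and $\operatorname{dom}F=\{x:F(x)\ne\emptyset\}$. A *uniformization* of $F$ selects a point of $F(x)$ for each $x\in\operatorname{dom}F$.

- A *compact problem* is a nonempty compact subset of $\mathcal C\times\mathcal C$.
- A problem $U\subseteq\mathcal N\times\mathcal N$ is *hard* if $\operatorname{dom}U$ is analytic, $U$ is closed in $\operatorname{dom}U\times\mathcal N$, and $U$ has no $\sigma$-continuous uniformization. Hard compact problems exist [K, Fact 2.1].
- A map $d:\mathcal C\to\mathcal C$ *carries $T$ to $S$* if $\operatorname{dom}T=\operatorname{dom}S$ and $d[T(x)]\subseteq S(x)$ for all $x$. This is a coWadge reduction of $S$ to $T$ in the sense of [K].
- A *reduction of $U$ to $T$* is a pair $(h,k)$ such that $h:\operatorname{dom}U\to\operatorname{dom}T$ is $\sigma$-continuous and $k(z,t)\in U(z)$ for all $(z,t)$ in
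$$D_h=\{(z,t):z\in\operatorname{dom}U,\ t\in T(h(z))\}.$$

### Previous results

Higuchi and Kihara [HK] separated several particular classes of piecewise computable reductions between $\Pi^0_1$ classes. Kihara then proved a general theorem in terms of *veins*. A vein $\mathbb V$ is a well-founded tree describing a pattern of nested Borel case distinctions. We recall veins and the operation $\mathbb V\mapsto\mathbb V''$ in Section 6.

**Theorem (Kihara [K, Theorems 3.1 and 3.2]).** *Let $\mathbb V$ be a strongly normal vein of Borel rank $(1,2)$. Let $S,U$ be compact problems, where $U$ has no $\sigma$-continuous uniformization on any pointed perfect set. Then there is a compact problem $T$ such that:*

1. *a continuous map carries $S$ to $T$;*
2. *a $\mathbb V''$-piecewise continuous map carries $T$ to $S$;*
3. *there is no reduction $(h,k)$ of $U$ to $T$ with $h=\mathrm{id}$ and $k$ $\mathbb V$-piecewise continuous.*

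*Under the axiom of determinacy, (3) extends to degree-invariant $\sigma$-continuous $h$.*

Kihara calls the last assertion a partial result. He leaves open the separation for arbitrary continuous or $\sigma$-continuous $h$; see the remarks before Theorem 3.2 and after Lemma 4.2 in [K]. I know of no later improvement.

### New results

**Theorem 1.** *Let $\mathbb V$ be a strongly normal vein of Borel rank $(1,2)$, $S$ a compact problem, and $U$ a hard problem. Then there is a compact problem $T$ such that:*

1. *a continuous map carries $S$ to $T$;*
2. *a $\mathbb V''$-piecewise continuous map carries $T$ to $S$;*
3. *there is no reduction $(h,k)$ of $U$ to $T$ with $k$ $\mathbb V$-piecewise continuous.*

*With "$G_\delta$-piecewise" in place of "$\mathbb V''$-piecewise", this holds for every vein whose infinitely branching nodes have rank at most $1$.*

So neither the axiom of determinacy nor degree invariance is needed. The problem $U$ need not be compact, and pointed perfect sets disappear from the hypothesis.

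Theorem 1 comes from an exact criterion. A *partition* is a Borel map $m:X\to\omega$, where $X$ is a Borel subset of a zero-dimensional Polish space. A *partition class* is a class of partitions closed under $m\mapsto\varphi\circ m\circ j$, for all $\varphi:\omega\to\omega$ and all continuous maps $j$ between such sets.

For a partition class $\mathbf K$, a function $f$ is *$\mathbf K$-piecewise (finitely) continuous* if there is $m\in\mathbf K$ with $\operatorname{dom}f\subseteq\operatorname{dom}m$ such that the restriction of $f$ to each fibre of $m$ is (finitely) continuous.

A *majorant* of $\ell:\mathcal C\to\omega$ is a map $m:\mathcal C\to\omega$ with $m\ge\ell$ pointwise. A partition $\ell'$ *refines* $\ell$ if each fibre of $\ell'$ lies in a fibre of $\ell$. It is a *closed refinement* if each of its fibres is relatively closed in a fibre of $\ell$. A partition class $\mathbf L$ is *saturated* if, for each $\ell\in\mathbf L$ with domain $\mathcal C$, it contains all closed refinements of $\ell$ and some refinement of $\ell$ with $G_\delta$ fibres. All of Kihara's veins $\mathbb V''$ define saturated classes.

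**Theorem 2.** *Let $\mathbf K$ be any partition class and $\mathbf L$ a saturated one. The following are equivalent.*

- **(a)** *Some $\ell\in\mathbf L$ with domain $\mathcal C$ has no majorant in $\mathbf K$.*
- **(b)** *For every compact problem $S$ and every hard $U$, there is a compact problem $T$ such that a continuous map carries $S$ to $T$, an $\mathbf L$-piecewise continuous map carries $T$ to $S$, and no reduction $(h,k)$ of $U$ to $T$ has $k$ $\mathbf K$-piecewise finitely continuous.*
- **(c)** *For some compact problems $S,T$, an $\mathbf L$-piecewise continuous map carries $T$ to $S$, but no $\mathbf K$-piecewise finitely continuous map does.*

For $1\le\alpha<\omega_1$, put a partition $m:X\to\omega$ in $\mathbf L_\alpha$ if $X$ is covered by relatively $F_\sigma$ sets $A_\beta$ ($\beta<\alpha$) such that, on each *layer* $A_\beta\setminus\bigcup_{\gamma<\beta}A_\gamma$, the fibres of $m$ are relatively $F_\sigma$. The class $\mathbf L_1$ gives closed-piecewise continuity.

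**Theorem 3.** *Statement (b) holds for $\mathbf K=\mathbf L_\alpha$ and $\mathbf L=\mathbf L_{\alpha+1}$, for all $1\le\alpha<\omega_1$. Every $G_\delta$-piecewise continuous map on $\mathcal C$ is $\mathbf L_\alpha$-piecewise continuous for some $\alpha$.*

This is finer than the separations in [K]. For example, all the finite levels $\mathbf L_n$ lie within the single vein that makes a finite $G_\delta$ case distinction followed by a countable closed one.

All three theorems rest on the following result, proved in Sections 2–4.

**Theorem 4.** *Let $\ell:\mathcal C\to\omega$ have $G_\delta$ fibres, let $S$ be a compact problem, and let $U$ be hard. There are a compact problem $T$ and a continuous $g:\mathcal C\to\mathcal C$ such that:*

1. *A continuous map carries $S$ to $T$.*
2. *Some map carrying $T$ to $S$ is continuous on each fibre of a closed refinement of $\ell\circ g$.*
3. *Suppose that $(h,k)$ reduces $U$ to $T$, that $m:X\to\omega$ is a partition with $D_h\subseteq X\subseteq\mathcal N\times\mathcal C$, and that $k$ is finitely continuous on each set $D_h\cap m^{-1}(n)$. Then there is a continuous $j:\mathcal C\to X$ with $m(j(y))>\ell(y)$ for all $y$.*

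The construction builds on concatenation along well-founded trees [HK] and on Kihara's use of injury along a true path [K]. The diagonalization resembles the locking-sequence argument of Blum and Blum [BB], and the last step uses the standard Wadge-style game for comparing norms. The ordinal bound in Section 2 is what replaces degree invariance. Our results are topological and do not supersede the computable theorem [K, Theorem 3.6].

## 2. An ordinal bound for hard problems

Fix a hard problem $U$ and let $Z=\operatorname{dom}U$.

A *position* is a tuple $p=(\sigma,\tau_1,\dots,\tau_r)$ of strings in $\omega^{<\omega}$, with $r\ge1$, such that for each $i$,
$$|\tau_i|\le|\sigma|\quad\text{and}\quad U\cap\big([\sigma{\restriction}|\tau_i|]\times[\tau_i]\big)\ne\emptyset.$$
Write $[p]=[\sigma]$. A *root* is a position all of whose strings are empty. For positions with the same $r$, write $p'\succ p$ if each string of $p'$ extends or equals the corresponding string of $p$, and $\sum_i|\tau'_i|>\sum_i|\tau_i|$.

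Since $U$ is closed in $Z\times\mathcal N$, we have:

$(\ast)$ If $p_0\prec p_1\prec\cdots$ and $z\in Z\cap\bigcap_n[p_n]$, then for some $i$ the strings $\tau_i$ have unbounded length. For every such $i$, their union belongs to $U(z)$.

For $B\subseteq Z$, define sets of positions by recursion:
$$p\in E_\xi(B)\iff\forall\eta<\xi\ \ \forall z\in B\cap[p]\ \ \exists p'\in E_\eta(B)\ \big(p'\succ p\text{ and }z\in[p']\big).$$
These sets decrease as $\xi$ increases. Call $B$ *$\xi$-small* if $E_\xi(B)$ contains a root.

**Lemma 5.** *There is a countable ordinal $\rho>0$ such that $Z$ is not a countable union of $\rho$-small sets.*

*Proof.* Fix a continuous surjection $\pi:\mathcal N\to Z$. Let $I$ consist of the sets $A\subseteq\mathcal N$ such that $U$ has a $\sigma$-continuous uniformization on $\pi[A]$. This is a $\sigma$-ideal, and $\mathcal N\notin I$.

*Claim.* For every closed $A\notin I$ there are $\theta(A)<\omega_1$ and a countable family $\mathcal F(A)$ of closed subsets of $A$, none in $I$, such that each $\theta(A)$-small set is disjoint from $\pi[C]$ for some $C\in\mathcal F(A)$.

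To prove this, define sets of positions $F_\xi$ and closed sets $C(p,\eta)$ by simultaneous recursion:
$$F_\xi=\{p:C(p,\eta)\in I\text{ for all }\eta<\xi\},$$
$$C(p,\eta)=A\cap\pi^{-1}\Big([p]\setminus\bigcup\{[p']:p'\in F_\eta,\ p'\succ p\}\Big).$$
The $F_\xi$ are decreasing subsets of a countable set, so $F_\theta=F_{\theta+1}$ for some countable $\theta=\theta(A)$. It follows that $M=\bigcup_{p\in F_\theta}C(p,\theta)$ belongs to $I$.

Suppose that $F_\theta$ contains a root $p_0$. For $z\in\pi[A\setminus M]$, put $p_0(z)=p_0$. Let $p_{n+1}(z)$ be the first position $p'\in F_\theta$, in a fixed enumeration, with $p'\succ p_n(z)$ and $z\in[p']$. It exists by the definition of $M$. Each $p_n(z)$ is a locally constant function of $z$. By $(\ast)$, $U$ has a finitely continuous uniformization on $\pi[A\setminus M]$. Then $A\in I$, a contradiction. So $F_\theta$ contains no root.

Let $\mathcal F(A)$ consist of those $C(p,\eta)$ with $\eta<\theta$ that are not in $I$. Suppose that $B\subseteq Z$ meets $\pi[C]$ for every $C\in\mathcal F(A)$. We show $E_\xi(B)\subseteq F_\xi$ by induction on $\xi\le\theta$.

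Let $p\in E_\xi(B)$ and $\eta<\xi$. Every $z\in B\cap[p]$ lies in $[p']$ for some $p'\succ p$ in $E_\eta(B)\subseteq F_\eta$. Hence $B$ misses $\pi[C(p,\eta)]$, and so $C(p,\eta)\in I$. Thus $p\in F_\xi$. In particular $B$ is not $\theta$-small, which proves the claim.

Let $\mathcal A$ be the least family that contains $\mathcal N$ and that, with each $A$, contains all members of $\mathcal F(A)$ and all sets $A\cap[\sigma]$ not in $I$. It is countable. Choose a countable $\rho>0$ with $\rho\ge\theta(A)$ for all $A\in\mathcal A$.

Let $B_0,B_1,\dots$ be $\rho$-small. Using the claim, choose $A_0\supseteq A_1\supseteq\cdots$ in $\mathcal A$, with diameters tending to $0$, such that $\pi[A_n]\cap B_n=\emptyset$. These nonempty closed sets have a common point. Its image under $\pi$ lies in $Z\setminus\bigcup_nB_n$. ∎

## 3. The problem $T$

Fix $\ell,S,U$ as in Theorem 4 and $\rho$ as in Lemma 5.

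**Words with restarts.** For each $0<\xi\le\rho$, fix a nondecreasing sequence of ordinals $\xi[n]<\xi$ such that every $\eta<\xi$ satisfies $\eta\le\xi[n]$ for all large $n$.

Write a finite word over $\{0,1,\#\}$ as $u_0\#u_1\#\cdots\#u_r$, where the *blocks* $u_i$ are possibly empty binary strings. Put $\xi_0=\rho$ and $\xi_{i+1}=\xi_i[\,|u_i|\,]$. The word is *admissible* if $\xi_i>0$ for all $i<r$. Its *credit* is then $\xi_r$. So $\#$ may be appended exactly when the credit is positive, and appending it lowers the credit.

For $x\in\mathcal C$, let
$$S_x=\{u\in2^{<\omega}:S\cap([x{\restriction}|u|]\times[u])\ne\emptyset\}.$$
This tree contains the empty string, and its set of infinite paths is $S(x)$.

**Approximating $\ell$.** There is $a:2^{<\omega}\to\omega$ with
$$\ell(y)=\liminf_s a(y{\restriction}s)\quad\text{for all }y\in\mathcal C.$$
Indeed, since the fibres are $G_\delta$, there are sets $W_n$ of strings such that $\ell(y)=n$ if and only if infinitely many initial segments of $y$ lie in $W_n$. Let $a(u)$ be the least $n\le|u|$ with $u\in W_n$, or $|u|$ if there is none.

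**Runs.** Let $\Sigma=\{0,1\}\times\{0,1,\#\}$, and identify $\Sigma^\omega$ with $\mathcal C$ by a homeomorphism. A *run* is a finite or infinite sequence $t$ over $\Sigma$. Write $t(s)=(y_t(s),w_t(s))$.

A run writes words on *tracks* $0,1,2,\dots$, which are initially empty. At time $s$:

- the *active* track is $a(y_t{\restriction}s)$;
- the symbol $w_t(s)$ is appended to the active track;
- all tracks with larger numbers are erased.

The track active at time $s$ depends only on $t{\restriction}s$.

A run is *admissible* if every track always holds an admissible word. It is *$x$-legal* if, in addition, all blocks on all tracks always belong to $S_x$. Define
$$T=\{(x,t)\in\mathcal C\times\Sigma^\omega:t\text{ is }x\text{-legal}\}.$$
Whether a finite run $v$ is $x$-legal depends only on $v$ and $x{\restriction}|v|$. Hence $T$ is compact.

*Proof of Theorem 4(1) and (2).* Given $b\in\mathcal C$, form the run $t$ with $y_t=0^\omega$ that writes $b(i)$ whenever the active track holds a word of length $i$. Every track then always holds an initial segment of $b$. The map $b\mapsto t$ is continuous and sends $S(x)$ into $T(x)$.

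Conversely, let $t$ belong to the closed set $R$ of infinite admissible runs, and let $n=\ell(y_t)$. Track $n$ is active infinitely often, and eventually no smaller track is active. After that, track $n$ is never erased, so it receives only finitely many symbols $\#$.

Let $s(t)$ be the least time from which on no track below $n$ is active and no $\#$ is written on track $n$. By minimality, just before time $s(t)$ track $n$ is empty or ends in $\#$. Let $d(t)\in\mathcal C$ be the sequence written on track $n$ from time $s(t)$ on. If $t\in T(x)$, every initial segment of $d(t)$ is in $S_x$, so $d(t)\in S(x)$. In particular, $\operatorname{dom}T=\operatorname{dom}S$.

Each set $\{t\in R:\ell(y_t)=n,\ s(t)=s\}$ is relatively closed in $\{t\in R:\ell(y_t)=n\}$, and $d$ is continuous on it. Fix a continuous retraction $r:\Sigma^\omega\to R$. Then $d\circ r$ and $g(t)=y_{r(t)}$ satisfy (2). ∎

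## 4. The diagonal argument

**Lemma 6.** *Let $(h,k)$ reduce $U$ to $T$, and suppose $k$ is finitely continuous on each fibre of $m:D_h\to\omega$. Let $\gamma:\bigcup_s(\omega^s\times\Sigma^s)\to\{0,1\}$ be any function. Then there is $(z,t)\in D_h$ such that*
$$y_t(s)=\gamma(z{\restriction}s,t{\restriction}s)\text{ for all }s,\qquad\text{and}\qquad m(z,t)>\ell(y_t).$$

*Proof.* **Step 1: finite approximations to $k$.** Write $\{m\le n\}=D_{n,1}\cup\dots\cup D_{n,r_n}$, where $r_n\ge1$ and $k$ is continuous on each $D_{n,i}$.

For $\sigma\in\omega^s$ and $v\in\Sigma^s$, define $\tau_{n,i}(\sigma,v)$ by recursion on $s$. It is empty when $s=0$. If $D_{n,i}\cap([\sigma]\times[v])$ is nonempty, it is the longest string of length at most $s$ that is an initial segment of all values of $k$ on that set. Otherwise it is $\tau_{n,i}(\sigma{\restriction}(s-1),v{\restriction}(s-1))$. These strings are monotone in $(\sigma,v)$.

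For a finite or infinite sequence $\sigma$ of length at least $|v|$, let $\vec\tau_n(\sigma,v)$ be the tuple of the strings $\tau_{n,i}(\sigma{\restriction}|v|,v)$. Let $\|\vec\tau_n(\sigma,v)\|$ be the sum of their lengths. Since $k(z,t)\in U(z)$ on $D_h$, the tuple $(\sigma,\vec\tau_n(\sigma,v))$ is a position whenever $\sigma$ is finite. By continuity of $k$ on the pieces,
$$(z,t)\in D_h\text{ and }m(z,t)\le n\quad\Longrightarrow\quad\|\vec\tau_n(z,t{\restriction}s)\|\to\infty.\tag{1}$$

**Step 2: choosing $z$.** For $z\in Z$, a *$z$-node* is a finite $h(z)$-legal run $v$ with $y_v(s)=\gamma(z{\restriction}s,v{\restriction}s)$ for all $s<|v|$.

An *$n$-step* from a $z$-node $v$ is a $z$-node $v'$ properly extending $v$ such that:

- no track below $n$ is active at the times $|v|\le s<|v'|$;
- $\#$ is written on track $n$ at the last of these times, and at no other of them;
- $\|\vec\tau_n(z,v')\|>\|\vec\tau_n(z,v)\|$.

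Its *size* is the number of bits written on track $n$ at these times. Whether $v'$ is an $n$-step from $v$ depends on $z$ only through $z{\restriction}|v'|$ and $h(z){\restriction}|v'|$.

A $z$-node $v$ is *$n$-locked* if the word on track $n$ after $v$ is empty or ends in $\#$, that word has positive credit, and the sizes of the $n$-steps from $v$ are bounded. The last condition includes the case in which there are no $n$-steps from $v$.

*Claim.* There is $z\in Z$ such that, for every $n$ and every $z$-node $v$ after which track $n$ is empty, some $n$-locked node is reachable from $v$ by finitely many, possibly zero, $n$-steps.

Write $Z=\bigcup_eZ_e$ with $h$ continuous on each $Z_e$. Fix $e$, $n$, and a finite run $v$ after which track $n$ is empty. Let $B$ be the set of $z\in Z_e$ for which $v$ is a $z$-node from which no $n$-locked node is reachable. There are countably many such sets. By Lemma 5, it suffices to show that $B$ is $\rho$-small.

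We prove the following by induction on $\xi\le\rho$.

$(\dagger_\xi)$ Let $v'$ be a finite admissible run after which track $n$ has credit $c\ge\xi$, and let $|\sigma|\ge|v'|$. Suppose that, for every $z\in B\cap[\sigma]$, the run $v'$ is reachable from $v$ by $n$-steps. Then $(\sigma,\vec\tau_n(\sigma,v'))\in E_\xi(B)$.

Let $\eta<\xi$ and $z\in B\cap[\sigma]$. After $v'$, track $n$ is empty or ends in $\#$, and $c>0$. Since $v'$ is not $n$-locked for $z$, there is an $n$-step $v''$ from $v'$ whose size $L$ satisfies $c[L]\ge\eta$. The credit of track $n$ after $v''$ is $c[L]$.

By continuity of $h$ on $Z_e$, choose an initial segment $\sigma'\supseteq\sigma$ of $z$, with $|\sigma'|\ge|v''|$, such that $h(z'){\restriction}|v''|$ is constant for $z'\in Z_e\cap[\sigma']$. Then $v''$ is an $n$-step from $v'$ for every $z'\in B\cap[\sigma']$. By $(\dagger_\eta)$,
$$p'=(\sigma',\vec\tau_n(\sigma',v''))\in E_\eta(B).$$
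Also $z\in[p']$ and $p'\succ(\sigma,\vec\tau_n(\sigma,v'))$. This proves $(\dagger_\xi)$.

Now apply $(\dagger_\rho)$ with $v'=v$. For each $z\in B$, the position $(z{\restriction}|v|,\vec\tau_n(z,v))$ lies in $E_\rho(B)$. Any position that is $\succ$ this one is also $\succ$ the root with $r=r_n$. Hence that root lies in $E_\rho(B)$, and the claim follows.

**Step 3: building $t$.** Fix $z$ as in the claim, and fix $b\in S(h(z))$. We maintain a $z$-node $v$, a counter $\kappa\in\omega$, and designated initial segments $v_i$ of $v$ for $i<\kappa$, subject to two conditions.

- All tracks $i\ge\kappa$ are empty after $v$.
- For $i<\kappa$, the node $v_i$ is $i$-locked. Since $v_i$, no track below $i$ has been active, and the symbols written on track $i$ form an initial segment of $b$.

Start with $v$ empty and $\kappa=0$. At each move, let $i=a(y_v)$ be the track that will be active next.

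*If $i<\kappa$*, extend $v$ by one symbol. Its first coordinate is $\gamma(z{\restriction}|v|,v)$. Its second coordinate is the next bit of $b$ for track $i$. Set $\kappa=i+1$. The last block of track $i$ is an initial segment of $b$, so the new run is a $z$-node. All larger tracks have been erased, so both conditions persist.

*If $i\ge\kappa$*, use the claim to replace $v$ by a $\kappa$-locked node reachable from it by $\kappa$-steps. Designate this node as $v_\kappa$, and then increase $\kappa$ by one. A $\kappa$-step activates no smaller track and ends by erasing all larger tracks, so both conditions persist.

The node $v$ cannot remain unchanged forever, because $i$ would stay fixed while $\kappa$ increased. So the nodes converge to an infinite run $t\in T(h(z))$ that follows $\gamma$.

Let $n=\ell(y_t)$. From some move on, we always have $i\ge n$. After that move, $\kappa$ increases until it exceeds $n$, and then stays above $n$. Hence $v_n$ is eventually fixed. In the run $t$ after $v_n$, no track below $n$ is active, and track $n$ receives infinitely many bits and no $\#$.

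Suppose that $m(z,t)\le n$. Take a large time $s$ at which track $n$ is active, and in $t{\restriction}(s+1)$ replace $w_t(s)$ by $\#$. The result is a $z$-node, since track $n$ has positive credit. By (1), it is an $n$-step from $v_n$ when $s$ is large enough. These steps have unbounded size, which contradicts the fact that $v_n$ is $n$-locked. Therefore $m(z,t)>\ell(y_t)$. ∎

*Proof of Theorem 4(3).* Consider the game in which, at round $s$, player I plays a bit $y(s)$ and then player II plays $(z(s),t(s))\in\omega\times\Sigma$. Player II wins if
$$(z,t)\in X\quad\text{and}\quad m(z,t)>\ell(y).$$
The payoff set is Borel, so the game is determined by Martin's theorem [M].

Player I has no winning strategy. Indeed, given a strategy $\gamma$, Lemma 6 provides a play of II against which $\gamma$ produces $y=y_t$ and loses. So II has a winning strategy, and it defines the required continuous map $j:y\mapsto(z,t)$. ∎

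## 5. The criterion

*Proof of Theorem 2.* (a)⇒(b). Take $\ell$ as in (a). By saturation, pass to a refinement in $\mathbf L$ with $G_\delta$ fibres, and relabel its fibres injectively so that it is at least $\ell$ everywhere. The result still has no majorant in $\mathbf K$. So we may assume that $\ell$ has $G_\delta$ fibres.

Take $T$ and $g$ from Theorem 4. Closed refinements of $\ell\circ g$ belong to $\mathbf L$, so the two positive assertions hold. Suppose a reduction had $k$ finitely continuous on the fibres of some $m\in\mathbf K$. Then Theorem 4(3) would give a majorant $m\circ j\in\mathbf K$ of $\ell$, a contradiction.

(b)⇒(c). Apply (b) with $S=U$ a hard compact problem. If a $\mathbf K$-piecewise finitely continuous $d$ carried $T$ to $S$, then $h=\mathrm{id}$ and $k(z,t)=d(t)$ would contradict (b).

(c)⇒(a). Let $d$ carry $T$ to $S$ and be continuous on the fibres of $\ell\in\mathbf L$. If $m\in\mathbf K$ were a majorant of $\ell$, each fibre of $m$ would meet only finitely many fibres of $\ell$. Then $d$ would be $\mathbf K$-piecewise finitely continuous, contrary to (c). ∎

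The next lemma is our means of verifying (a). A *compactum* is a nonempty compact zero-dimensional metrizable space. A Borel map $u:Y\to\omega$ on a compactum *bounds* $\mathbf K$ if every $m\in\mathbf K$ with domain $\mathcal C$ satisfies $m\le u\circ q$ for some continuous $q:\mathcal C\to Y$.

**Lemma 7.** *Let $u:Y\to\omega$ be a Borel map on a compactum.*

1. *No continuous $f:Y\to Y$ satisfies $u(f(y))>u(y)$ for all $y$.*
2. *If $u$ bounds a partition class $\mathbf K$, then there is a continuous $e:\mathcal C\to Y$ such that $u\circ e$ has no majorant in $\mathbf K$.*

*Proof.* (1) By the Krylov–Bogolyubov theorem, a continuous self-map $f$ of a nonempty compact metrizable space has an invariant Borel probability measure. The bounded functions $2^{-u\circ f}$ and $2^{-u}$ then have the same integral, so the first cannot be everywhere smaller.

(2) Embed $Y$ in $\mathcal C$ and let $e$ be a retraction onto $Y$. Suppose $u\circ e\le m\in\mathbf K$. Since $m+1\in\mathbf K$, there is a continuous $q$ with $m+1\le u\circ q$. Then $q{\restriction}Y$ contradicts (1). ∎

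## 6. Veins and the proof of Theorem 1

We recall the definitions from [K]. A *vein* is a well-founded tree in which each node $\nu$ has $0$, $1$ or $\omega$ immediate successors and carries a countable ordinal $\operatorname{rk}\nu$. Call these nodes leaves, *finite nodes* and *infinite nodes*, respectively.

A *flow* on a space $X$ is formed as follows. At each finite node, replace the subtree at its successor by finitely many copies, the number depending only on the node of the vein. Then attach a $\mathbf\Pi^0_\xi$ subset of $X$ to each successor of each node of rank $\xi$. Here $\mathbf\Pi^0_0$ means clopen. An input starts at the root and repeatedly moves to the first successor whose set contains it, if there is one.

A function on $X$ is *$\mathbb V$-piecewise continuous* if, for some flow of $\mathbb V$, every input reaches a leaf and the function is continuous on the set of inputs reaching any given leaf. As in the flows constructed in [K, Section 4], the successor sets at a node need only cover the inputs that reach that node.

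*Borel rank $(1,2)$* means that infinite nodes have rank at most $1$ and finite nodes have rank at most $2$. In a *strongly normal* vein, finite and infinite nodes alternate along branches. Moreover, each finite node has positive rank, greater than the rank of any adjacent infinite node.

A node is *almost terminal* if it is minimal among the nodes with only finitely many extensions. For a vein $\mathbb V$ with more than one node, $\mathbb V''$ is obtained in three steps.

1. Replace the subtree at each almost-terminal node by an infinite node of rank $1$ whose successors are leaves.
2. At each remaining finite node, insert an infinite node of rank $0$ whose successors carry copies of that finite node and its subtree. Call the resulting vein $\mathbb W$.
3. Add a new finite root. Its rank is $\xi+1$ if the root of $\mathbb V$ is infinite of rank $\xi$, and $1$ otherwise.

A flow whose leaves are labelled by natural numbers computes a partial function into $\omega$. Let $[\mathbb V]$ be the class of partitions computed by labelled flows of $\mathbb V$ on their domains. It is a partition class. Every $[\mathbb V]$-piecewise continuous function is $\mathbb V$-piecewise continuous, by restricting the flow.

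The converse holds for functions on an arbitrary subset $D$ of a zero-dimensional Polish space. Extend the sets of positive rank in the flow to ambient sets of the same class. For each relatively clopen set in the flow, extend it and its complement in $D$ to open sets, and discard the points that do not lie in exactly one of the two. Finally discard the points that reach no leaf. We obtain a flow on a Borel superset of $D$, and we label its leaves injectively.

**Lemma 8.** *If $\mathbb V$ has Borel rank $(1,2)$, then $[\mathbb V'']$ is saturated.*

*Proof.* Every branch of $\mathbb V''$ ends with an infinite node of rank $1$ all of whose successors are leaves. Consider a flow computing $\ell:\mathcal C\to\omega$, and let $A$ be the set of inputs reaching such a node. The sets of inputs reaching its leaves are relatively $F_\sigma$ in $A$.

If $\ell'$ is a closed refinement of $\ell$, its fibres therefore have relatively $F_\sigma$ traces on $A$. So $A$ is covered by countably many closed sets on whose traces $\ell'$ is constant. Attaching these sets to the leaves, at each such node, gives a flow computing $\ell'$.

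All ranks in $\mathbb V''$ are at most $2$, so the set of inputs reaching a leaf is the intersection of a $G_\delta$ set and an $F_\sigma$ set. Every $F_\sigma$ subset of $\mathcal C$ is a countable disjoint union of closed sets. Hence each leaf set splits into countably many relatively closed sets that are $G_\delta$ in $\mathcal C$. The resulting refinement of $\ell$ belongs to $[\mathbb V'']$ by the same argument as for $\ell'$. ∎

**Lemma 9.** *If $\mathbb V$ is strongly normal of Borel rank $(1,2)$, then some $u\in[\mathbb V'']$ bounds $[\mathbb V]$.*

*Proof.* Let $\overline\omega=\omega\cup\{\infty\}$ be the one-point compactification of $\omega$. For every closed $P\subseteq\mathcal C$ there is a continuous $c_P:\mathcal C\to\overline\omega$ with $P=c_P^{-1}(\infty)$.

We use well-founded recursion on the nodes $\nu$ that are initial segments of almost-terminal nodes. We define a compactum $Y_\nu$ and a Borel map $u_\nu:Y_\nu\to\omega$ with the following property.

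**(B)** If a labelled flow on $\mathcal C$ of the subtree at $\nu$ computes a partial function $m$, then some continuous $q:\mathcal C\to Y_\nu$ satisfies $m\le u_\nu\circ q$ on $\operatorname{dom}m$.

In checking (B), let $P_i$ be the sets at the successors of the root of the given flow, and let $q_i$ be the maps supplied by induction for the subflows.

*Case 1: $\nu$ is almost terminal.* Let $Y_\nu=\overline\omega$, $u_\nu(n)=n$ and $u_\nu(\infty)=0$. The flow has finitely many leaves, so a constant $q$ works.

*Case 2: $\nu$ is infinite of rank $0$, with successors $\nu_i$.* Let $Y_\nu$ be the one-point compactification of $\bigsqcup_iY_{\nu_i}$. Let $u_\nu$ equal $u_{\nu_i}$ on $Y_{\nu_i}$ and $0$ at infinity. Put $q=q_i$ on the clopen set $P_i\setminus\bigcup_{j<i}P_j$, and $q=\infty$ elsewhere. This map is continuous.

*Case 3: $\nu$ is infinite of rank $1$, with successors $\nu_i$.* Let $Y_\nu=\overline\omega^{\,\omega}\times\prod_iY_{\nu_i}$. Put $u_\nu(\vec c,\vec y)=u_{\nu_i}(y_i)$ for the least $i$ with $c_i=\infty$, and $0$ if there is none. Take $q=((c_{P_i})_i,(q_i)_i)$.

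*Case 4: $\nu$ is finite of rank $\xi$, is not almost terminal, and has successor $\mu$.* Fix a $\mathbf\Pi^0_\xi$-complete set $H\subseteq\mathcal C$. Let $Y_\nu$ be the one-point compactification of $\bigsqcup_{b\ge1}(\mathcal C^b\times Y_\mu^b)$. Put $u_\nu(\vec c,\vec y)=u_\mu(y_i)$ for the least $i$ with $c_i\in H$. Put $u_\nu=0$ if there is no such $i$, and at infinity. If the flow has $b$ branches at $\nu$, map into the $b$-th summand using continuous reductions of the $P_i$ to $H$ together with the $q_i$.

Thus the map $u$ at the root bounds $[\mathbb V]$. It remains to show $u\in[\mathbb V'']$. Let $\mathbb W_\nu$ be the part of $\mathbb W$ arising from the subtree at $\nu$. We prove by induction:

**(C)** There is $Y_\nu^\circ\subseteq Y_\nu$ such that $u_\nu$ vanishes off $Y_\nu^\circ$, and some labelled flow of $\mathbb W_\nu$ on $Y_\nu$ computes $u_\nu$ at every point of $Y_\nu^\circ$. The set $Y_\nu^\circ$ is $F_\sigma$ in Case 3 and open in the other cases.

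In Case 1, take $Y_\nu^\circ=Y_\nu$ and use the closed cover by singletons.

In Cases 2 and 3, no successor $\nu_i$ is an infinite node, by strong normality. So each $Y_{\nu_i}^\circ$ is open. In Case 2, branch on the clopen sets $Y_{\nu_i}$, continue with the flows given by induction, and take $Y_\nu^\circ=\bigcup_iY_{\nu_i}^\circ$. In Case 3, branch on the closed sets $\{c_i=\infty\}$, continue with the flow for $\nu_i$ applied to $y_i$, and take the $F_\sigma$ set
$$Y_\nu^\circ=\bigcup_i\{c_i=\infty,\ c_j\ne\infty\text{ for all }j<i,\ y_i\in Y_{\nu_i}^\circ\}.$$

In Case 4, let $Y_\nu^\circ=Y_\nu\setminus\{\infty\}$. The inserted node of rank $0$ determines the summand $b$. By strong normality, $\mu$ is infinite of rank less than $\xi$, so $Y_\mu\setminus Y_\mu^\circ$ is $\mathbf\Pi^0_\xi$. At the following finite node, use these $2b+1$ sets of class $\mathbf\Pi^0_\xi$:
$$Q_{2i}=\{c_i\in H,\ y_i\notin Y_\mu^\circ\},\qquad Q_{2i+1}=\{c_i\in H\}\qquad(i<b),$$
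and $Q_{2b}$, the whole summand. Below $Q_{2i+1}$, apply the flow for $\mu$ to $y_i$. Below the even-numbered sets, use a flow of the same shape in which all sets are the whole space and all labels are $0$. This proves (C).

Finally, let $\nu$ be the root of $\mathbb V$. The rank of the new root of $\mathbb V''$ allows us to attach $Y_\nu\setminus Y_\nu^\circ$ to its first successor, below which we output $0$. Attach $Y_\nu$ to its second successor and continue with the flow from (C). This flow computes $u$ everywhere. ∎

*Proof of Theorem 1.* Lemmas 7 and 9 give condition (a) for $\mathbf K=[\mathbb V]$ and $\mathbf L=[\mathbb V'']$. By Lemma 8, Theorem 2 applies and gives the first assertion.

For the second, repeat the construction for (B), changing only Case 4. Use the one-point compactification of $\bigsqcup_{b\ge1}Y_\mu^b$, with $u_\nu(\vec y)=\max_iu_\mu(y_i)$ and $u_\nu(\infty)=0$. Then $q=(q_i)_{i<b}$ witnesses (B), whatever the complexity of the $P_i$. Normality was not used in proving (B).

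By induction, all fibres of the maps $u_\nu$ are $\mathbf\Sigma^0_3$. Lemma 7 therefore gives a partition of $\mathcal C$ with $\mathbf\Sigma^0_3$ fibres and no majorant in $[\mathbb V]$. Every $\mathbf\Sigma^0_3$ subset of $\mathcal C$ is a countable disjoint union of $G_\delta$ sets. After refining and relabelling upward, we may assume that the fibres are $G_\delta$.

Apply Theorem 4 to this partition. Its part (2) gives a $G_\delta$-piecewise continuous map carrying $T$ to $S$. Its part (3) excludes reductions with $\mathbb V$-piecewise continuous $k$. ∎

## 7. The transfinite hierarchy

*Proof of Theorem 3.* Each $\mathbf L_\alpha$ is a partition class closed under closed refinement. For a member with domain $\mathcal C$, the intersection of a fibre with a layer is the intersection of an $F_\sigma$ set and a $G_\delta$ set. Splitting these sets as in Lemma 8 gives a refinement in $\mathbf L_\alpha$ with $G_\delta$ fibres. So $\mathbf L_\alpha$ is saturated.

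Let $Y=\overline\omega^{\,\alpha\times\omega}$. For $c\in Y$, take the lexicographically least $(\beta,n)$ with $c_{\beta,n}=\infty$ and put $u(c)=n$. If there is none, put $u(c)=0$. The sets $\{c:\exists n\ c_{\beta,n}=\infty\}$ for $\beta<\alpha$, followed by $Y$, show that $u\in\mathbf L_{\alpha+1}$.

We check that $u$ bounds $\mathbf L_\alpha$. Let $m\in\mathbf L_\alpha$ have domain $\mathcal C$ and witnessing sets $A_\beta$. The $\beta$-th layer is covered by countably many closed sets contained in $A_\beta$, such that $m$ is constant on the trace of each on the layer. List them as $F_{\beta,n}$, giving each a distinct index $n$ at least as large as that constant value. Use the empty set for unused indices.

If $y$ is in the $\beta$-th layer, then $\beta$ is least with $y\in\bigcup_nF_{\beta,n}$, and $y\in F_{\beta,n}$ implies $m(y)\le n$. Hence $q=(c_{F_{\beta,n}})_{\beta,n}$ satisfies $m\le u\circ q$. Lemma 7 and Theorem 2 give the first assertion.

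For the second, a $G_\delta$-piecewise continuous map on $\mathcal C$ is continuous on the fibres of some $\ell$ with $G_\delta$ fibres, by disjointifying and splitting as above. Write the complements of these fibres as countable unions of closed sets, and declare those closed sets open. The resulting topology is Polish [Ke, 13.2 and 13.3]. Its open sets are $F_\sigma$ in the original topology, and the fibres of $\ell$ are now closed.

By the Baire category theorem, every nonempty closed set in this topology has a nonempty relatively open subset on which $\ell$ is constant. Remove such subsets successively. By second countability, the space is exhausted at a countable stage $\alpha$. The open sets used witness $\ell\in\mathbf L_\alpha$. ∎

## 8. The remaining hypotheses are needed

**The conditions on $U$ and $h$.** Let $S=\{(x,x):x\in\mathcal C\}$, and suppose that some map $d$ carries a compact $T$ to $S$. The restriction of $d$ to $\bigcup_xT(x)$ has compact graph $T^{-1}$, so it is continuous. For any uniformization $h$ of a compact problem $U$, the map $k(z,t)=d(t)$ is then continuous on $D_h$ and satisfies $k(z,t)=h(z)\in U(z)$.

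Consequently, the conclusion of Theorem 1 fails for this $S$ whenever $U$ has a $\sigma$-continuous uniformization. It also fails if $h$ is allowed to be of Baire class one, because every compact problem has a uniformization of that class [K, Fact 2.1].

**The rank of infinite nodes.** If $\mathbb V$ has an infinite node of rank at least $2$, then every $G_\delta$-piecewise continuous map is $\mathbb V$-piecewise continuous: route all inputs to that node. Taking $S=U$ shows that the last assertion of Theorem 1 then fails. So that assertion holds for exactly the veins stated.
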